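\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\newcommand{\ite}{\par\smallskip\noindent$\bullet$ }
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mX}{\mathbb{X}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\eps}{\varepsilon}

\title[Simplicial decompositions of polyhedra]{Enumerating simplicial decompositions of two-dimensional polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Catalan numbers count the triangulations of a polygon, and Tutte's formula counts those of the sphere. We study the same problem for an arbitrary compact connected two-dimensional polyhedron $\mX$ in which at least three sheets meet along some edge. We prove that the number of simplicial complexes on $n$ labelled vertices which are homeomorphic to $\mX$ is of order $n^{\alpha}(\log n)^{\beta}\gamma_k^{\,n}\,n!$. The constant $\gamma_k$ depends only on the largest number $k$ of sheets meeting along an edge. The exponents $\alpha$ and $\beta$ are given explicitly in terms of the topology of $\mX$.
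\end{abstract}

\maketitle

\section{Introduction}
A \emph{simplicial decomposition} of a topological space $\mX$ is a simplicial complex homeomorphic to $\mX$. Let $D_\mX(n)$ be the number of those with vertex set $\{1,\ldots,n\}$. For the sphere, Tutte's formula \cite{Tutte} shows that $D_\mX(n)$ is of order $n^{-7/2}(256/27)^n n!$. This paper is concerned with the two-dimensional spaces which \emph{branch}, that is, in which three or more sheets meet along some edge. Examples are the dunce hat, Bing's house and the special spines of 3-manifolds. A two-dimensional polyhedron which does not branch is merely a union of surfaces and of a graph, with finitely many points identified.

We determine the order of $D_\mX(n)$ for every connected branching polyhedron. If $k\geq 3$ is the largest number of sheets along an edge, then
\begin{equation}\label{eq:main}
D_\mX(n)~\asymp~n^{\alpha(\mX)}\,(\log n)^{\beta(\mX)}\,\gamma_k^{\,n}\;n!,
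\end{equation}
where $20<\gamma_3<\gamma_4<\cdots$ are universal constants. Theorem~\ref{thm:main} gives the exponents as the solution of a finite optimisation problem. Table~\ref{table} lists some values.

\begin{table}[h]
\begin{tabular}{l|ccc}
$\mX$ & growth & $\alpha$ & $\beta$\\\hline
$k$ discs glued along their boundaries & $\gamma_k$ & $-3k/2-1$ & $0$\\
dunce hat & $\gamma_3$ & $-3/2$ & $0$\\
(connected $k$-regular graph) $\times$ circle & $\gamma_k$ & $-1$ & $0$\\
(triangle with a pendant edge at each corner) $\times$ circle & $\gamma_3$ & $-5/2$ & $1$
\end{tabular}
\medskip
\caption{Some instances of \eqref{eq:main}.}\label{table}
\end{table}

Bernardi and Ru\'e \cite{BR} proved that a surface $\mS$ has asymptotically $c(\mS)n^{-3\chi(\mS)/2}4^n$ rooted simplicial decompositions with $n$ vertices, provided that every vertex is required to lie on the boundary. We place no restriction on the vertices, and yet their exponent is the one which governs $\alpha(\mX)$. The reason is that the edges along which $k$ sheets meet typically carry a positive fraction of the vertices, so that the adjacent sheets are tree-like. These edges compete for the vertices, and ties in the competition produce the logarithms.

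The main obstacle is that the sheets interact: two sheets may not both join the same pair of boundary vertices. For a single surface, multiple edges are an asymptotically negligible event \cite{BR}. Here, independent sheets would create a linear number of them, and there is no small parameter. We overcome this with Theorem~\ref{thm:forest}, which shows that a random triangulated forest keeps its square-root scaling when an \emph{arbitrary} sparse set of chords is forbidden.

For maps on a fixed surface, asymptotic formulas go back to Bender and Canfield \cite{BC} and Gao \cite{Gao}. For general two-dimensional polyhedra, the only earlier result that we know is the recent exponential upper bound of Feng and Shangguan \cite[Theorem 1.4]{FS}, which they apply to topological Tur\'an numbers. Like them, we cut $\mX$ along its singular set, as in Whittlesey's classification \cite{Whit}. Our decomposition of a sheet adapts the schemes of \cite{BR}, which have their origin in \cite{Wright,CMS}. The caps used below are a form of the usual spine decomposition of trees, and the final summation is a power counting in the manner of Weinberg \cite{Wein}. Our method yields neither a limiting constant in \eqref{eq:main} nor a closed form for $\gamma_k$.

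Section~\ref{sec:def} contains the definitions and the main statement. Section~\ref{sec:forests} treats forests with forbidden chords, and Section~\ref{sec:books} treats several forests on a common path. In Section~\ref{sec:gluing} we count the decompositions whose singular set has prescribed lengths, and in Section~\ref{sec:vertices} we deduce \eqref{eq:main}. The generating function computations are gathered in two appendices.

\section{Definitions and notations}\label{sec:def}
We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants may depend on the space under study, on the parameters $x$ and $\kappa$ introduced below, and on any subscript of the symbol.\\

\noindent\textbf{Polyhedra.}\\
A \emph{polyhedron} $\mX$ is the realisation of a finite two-dimensional simplicial complex. We refer to \cite{Whit} and \cite[Section 4]{FS} for its standard stratification. The link of a point is a graph, defined up to homeomorphism. The point is \emph{singular} if its link is not a circle. A singular point has \emph{valence} $j\neq 2$ if its link consists of two vertices joined by $j$ edges. The finitely many other singular points are \emph{nodes}.

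The components of the singular set minus the nodes are the \emph{strands}. A strand $e$ is an arc or a circle, and has a constant valence $k_e$. Each component of the non-singular set is the interior of a compact surface $\mS$, called a \emph{sheet}. A boundary circle of a sheet either runs along strands or is collapsed to a node; in the second case it is a \emph{pinch}.

Let $k=\max_e k_e$. A strand is \emph{thick} if $k_e=k$, and \emph{thin} otherwise. For a non-empty set $A$ of thick strands, we define
$$\xi(A)=\#\{\text{arcs in }A\}-\frac12\sum_{\mS}\big(3\chi(\mS)+b_A(\mS)\big).$$
The sum is over the sheets whose boundary runs along some strand of $A$, and $b_A(\mS)$ is the number of boundary circles of $\mS$ (pinches included) which run along no strand of $A$.

\begin{thm}\label{thm:main}
There are constants $20<\gamma_3<\gamma_4<\cdots$, tending to infinity, such that \eqref{eq:main} holds as $n\to\infty$ for every connected polyhedron $\mX$ with $k\geq3$. Here
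$$\alpha(\mX)=\max_A\xi(A)-1,$$
and $\beta(\mX)$ is the largest $\beta$ for which there is a chain $A_0\subsetneq\cdots\subsetneq A_\beta$ of sets maximising $\xi$.
\end{thm}

If $\mX$ has neither circular strands nor pinches, its decompositions have boundedly many automorphisms. The same estimate, without the factor $n!$, then counts isomorphism classes.\\

\noindent\textbf{Cells, trees and forests.}\\
A \emph{chord} of a triangulated surface is an inner edge with both ends on the boundary. A \emph{tree} of length $\ell\geq2$ is a simplicial triangulation of an $(\ell+1)$-gon, possibly with inner vertices, with a distinguished side called its \emph{base}. The tree of length 1 is a single edge. A \emph{cell} of \emph{arity} $j\geq2$ is a tree of length $j$ without chords.

Let $T_\ell$ and $w_j$ count trees and cells with a weight $x$ per inner vertex. The series $T(z)=\sum T_\ell z^\ell$ and $W(y)=\sum w_jy^j$ satisfy $T=z+W(T)$. We fix $0<x<x_1:=16^3/17^4$. The next lemma is proved in Appendix~\ref{app:cells}.

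\begin{lemma}\label{lem:cells}
There are continuous functions $\mu,\tau,R$ of $x$ such that $T_\ell\asymp\ell^{-3/2}\mu^\ell$, $\tau=T(1/\mu)$, and $R$ is the radius of convergence of $W$. They satisfy
$$\tau<R<1,\qquad W'(\tau)=1,\qquad x\mu^2<1.$$
\end{lemma}

From now on, the \emph{weight} of a cell of arity $j$ with $i$ inner vertices is $x^i\tau^{j-1}$, and weights are multiplied over cells. The total weights $p_j=w_j\tau^{j-1}$ decay exponentially and satisfy $\sum jp_j=1$. Wheels show that $p_j\geq c^j$ for some $c>0$.

Suppose that polygons of total arity $O(m)$ are filled with independent cells, drawn proportionally to their weights, and let $i$ be the total number of inner vertices. For a fixed $x'\in(x,x_1)$ we have $w_j(x')/w_j(x)\leq C^j$, hence $\EE\, i^q\lesssim_q m^q$. Using Jensen's inequality for the second bound, we get for $y>0$ and $0\leq q\leq4$
\begin{equation}\label{eq:fill}
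\EE(1+i/y)^{q}\lesssim(1+m/y)^{q},\qquad \EE(1+i/y)^{-q}\gtrsim(1+m/y)^{-q}.
\end{equation}

A \emph{forest} on the path $[s,t]$ with vertices $s,s+1,\ldots,t$ consists of \emph{joints} $s=u_0<\cdots<u_r=t$ and of a tree with base $u_{a-1}u_a$ on each path $[u_{a-1},u_a]$. The letter $r$ always denotes the number of trees. The \emph{chords} of a forest are the bases of its cells. A cell with base $uw$ \emph{straddles} $v$ if $u<v<w$.\\

\noindent\textbf{Caps and walks.}\\
Let $v=u_q$ be a joint. A \emph{cap} with \emph{apex} $v$ is a non-empty stack of new cells, with bases $u_{q-a_i}u_{q+b_i}$ for $1\leq i\leq h$. The points $z_i=(a_i,b_i)$ are distinct, and their coordinates are positive and non-decreasing. They form the \emph{shape} of the cap. We write $|(a,b)|=|a|+|b|$ and call $|z_h|$ the \emph{span}. A cap of span $m$ merges $m$ trees into one, and has total arity at most $2m$. Every forest in which $v$ is not a joint is obtained in exactly one way by adding a cap with apex $v$: the cap consists of the cells straddling $v$.

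The caps of a given shape have total weight $p_{|z_1|}\prod_{i\geq2}p_{1+|z_i-z_{i-1}|}$. Since $\sum jp_j=1$, we may define a \emph{random step} which takes each value $(a,b)\in\ZZ_{\geq0}^2\setminus\{0\}$ with probability $p_{a+b+1}$. Let $(Z_i)$ be the walk with these steps, except that $Z_0=0$ and $\PP(Z_1=(a,b))$ is proportional to $p_{a+b}$ for $a,b\geq1$. Up to a fixed factor, the weight of a shape is the probability that the walk begins with it.

Put $\Delta_i=|Z_{i+1}-Z_{i-1}|$, and let $\psi(a,b)$ be one of $a$, $b$, $a+b$. For integers $q,h\geq0$,
\begin{equation}\label{eq:renewal}
\sum_{i\geq1}\EE\big[\Delta_i\,|Z_i|^q\,;\ \psi(Z_i)=h\big]\lesssim_q(1+h)^q.
\end{equation}
Indeed, the expected number of visits of $\psi(Z_i)$ to any integer is bounded. One expands $\Delta_i|Z_i|^q$ as a sum of products of step lengths, and cuts the walk at the steps involved. The same bound holds if $Z_1$ is an ordinary step. Lastly, by the renewal theorem, the shapes of span $m$ have total weight $\asymp1$ for all $m\geq2$.

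\section{Forests avoiding a sparse graph}\label{sec:forests}
A graph is \emph{$\kappa$-sparse} if it has an orientation with out-degrees at most $\kappa$. The chords of a forest form an outerplanar graph, which is 2-sparse.

\begin{Def}
Let $\ell=t-s\geq1$ and let $F$ be a $\kappa$-sparse graph on $[s,t]$. Let $\Omega$ be a positive function on forests such that adding any set of cells, with $i$ inner vertices in total, multiplies $\Omega$ by a factor between $(1+i/\sqrt\ell)^{-4}$ and $(1+i/\sqrt\ell)^{4}$. Such a function is called \emph{tame}. The law on forests with no chord in $F$ which is proportional to weight times $\Omega$ is called \emph{admissible}.
\end{Def}

The function $\Omega$ will only serve to keep track of the number of vertices. We shall constantly use the following \emph{Markov property}: given that $u<w$ are joints, and given the forest outside $[u,w]$, the forest on $[u,w]$ has an admissible law.

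\begin{thm}\label{thm:forest}
The following estimates hold uniformly over admissible laws.
\begin{enumerate}
\item[(a)] For all $q\geq0$, $\PP(r=h)\lesssim_q\frac h\ell\,(1+h/\sqrt\ell)^{-q}$.
\item[(b)] There is $\eps_0>0$ such that, for each $\eps>0$, one has $\PP(r=h)\gtrsim_\eps\ell^{-1/2}$ whenever $\eps\sqrt\ell\leq h\leq\eps_0\sqrt\ell$ and $\ell$ is large enough in terms of $\eps$.
\item[(c)] If $d=\min(v-s,t-v)\geq1$, then $\PP(v\text{ is a joint})\asymp d^{-1/2}$.
\end{enumerate}
\end{thm}

The proof compares forests by adding and removing caps. Removing a cap never creates a forbidden chord, so the work lies in showing that enough caps can be added.

\subsection{Counting caps}
Given $\Phi\subseteq\ZZ^2$, the \emph{cost} of a shape $(z_1,\ldots,z_h)$ is
$$Y=\sum_{i=1}^h|z_{i+1}-z_{i-1}|\sum_{y\in\Phi}(1+|z_i-y|)^{-4},\qquad z_0=0,\quad z_{h+1}=z_h.$$
The cost of the infinite walk $Z$ is defined similarly, and bounds the cost of each of its prefixes.

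\begin{lemma}\label{lem:detour}
Let $Y_0\geq1$ and $z\notin\Phi$. Among the shapes ending at $z$, those with no point in $\Phi$ weigh at least $\exp(-CY_0^5)$ times as much as those of cost at most $Y_0$.
\end{lemma}

\begin{proof}
Take a shape of cost at most $Y_0$ and delete its points in $\Phi$. This merges some polygons into new ones of total arity at most $2Y_0$, so the weight is multiplied by at least $c^{2Y_0}$. Every deleted point is within distance $Y_0$ of a remaining point. By the cost bound, at most $Y_0(1+Y_0)^4$ points of $\Phi$ are within that distance of the remaining points. Hence each resulting shape has at most $2^{Y_0(1+Y_0)^4}$ preimages.
\end{proof}

\begin{lemma}\label{lem:caps}
Let $\delta>0$ and consider $N$ consecutive trees of a forest. For all but $O_\delta(1)$ integers $2\leq m\leq(1-\delta)N$, the caps of span $m$ which lie on these trees and have no base in $F$ have total weight $\gtrsim_\delta N$. Caps with different apexes are counted separately.
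\end{lemma}

\begin{proof}
Number the joints of these trees from $0$ to $N$. They span $O(N)$ edges of $F$. Draw a shape of span $m$ proportionally to its weight, and place it uniformly in one of its $N-m+1\geq\delta N$ positions. Let $q$ be the index of the apex, and let $\Phi$ be the set of points $(q-q_1,q_2-q)$, where $q_1<q<q_2$ and the joints $q_1,q_2$ are adjacent in $F$.

After averaging over $q$, the edge $q_1q_2$ contributes to the cost at most a constant times
$$\frac1{\delta N}\sum_i|z_{i+1}-z_{i-1}|\,\Big(1+\big||z_i|-(q_2-q_1)\big|\Big)^{-3}.$$
The walk $Z$ has at most one prefix of span $m$, and has one with probability $\gtrsim1$. So \eqref{eq:renewal} shows that the sum has bounded expectation. Thus the cost is $O_\delta(1)$ with probability at least $3/4$.

For all but $O_\delta(1)$ values of $m$, at most $\delta N/4$ edges satisfy $q_2-q_1=m$. For these values, the last point lies in $\Phi$ with probability at most $1/4$. Lemma~\ref{lem:detour}, applied to each apex and each last point, concludes the proof.
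\end{proof}

\subsection{The number of trees}
We prove parts (a) and (b). Write $P_h=\PP(r=h)$.

A forest with $h$ trees has $\ell-h$ vertices which are not joints. Removing the cap at one of them leaves $h'>h$ trees. Conversely, a shape of span $h'-h+1$ has $h$ positions on $h'$ trees. Using \eqref{eq:fill} and adding $hP_h$ to both sides, we obtain
\begin{equation}\label{eq:down}
\ell P_h\lesssim h\sum_{h'\geq h}(1+h'/\sqrt\ell)^4P_{h'}.
\end{equation}

In the other direction, for each $M\geq3$ and for $h$ large in terms of $M$,
\begin{equation}\label{eq:up}
\ell^3P_h\gtrsim_M h^5\,(1+h/\sqrt\ell)^{-4}\;\PP(3h\leq r\leq Mh).
\end{equation}
To see this, split the trees of a forest with $3h\leq r\leq Mh$ into three consecutive groups of sizes $N_1,N_2,N_3\geq h$. Choose $h_1+h_2+h_3=h$ with $h/4\leq h_i\leq h/2$, and add a cap of span $N_i-h_i+1$ to the $i$th group. By Lemma~\ref{lem:caps}, there are $\gtrsim h^2$ choices of $(h_1,h_2,h_3)$ for which the triples of caps avoiding $F$ have weight $\gtrsim_M h^3$. The new forest has $h$ trees, and together with the three apexes it determines all the choices. This proves \eqref{eq:up}.

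Let $Q_j=\PP(2^j\leq r<2^{j+1})$. Summing \eqref{eq:up} over $2^j\leq h<2^{j+1}$ with $M=16$ gives $Q_{j+3}\lesssim\ell\,4^{-j}Q_j$ as soon as $2^j\geq C\sqrt\ell$. Therefore the tail of $r/\sqrt\ell$ decays faster than any power, and (a) follows from \eqref{eq:down}. By (a), there are $\eps_0,M_0>0$ such that $3\eps_0\sqrt\ell\leq r\leq M_0\sqrt\ell$ with probability at least $1/2$. Now (b) follows from \eqref{eq:up} with $M=M_0/\eps$.

\subsection{The probability of being a joint}
We prove part (c). Let $\pi$ be the probability that $v$ is a joint, and let $\PP_v$ be the law conditioned on this event. The decomposition at $v$ gives
\begin{equation}\label{eq:pi}
\frac1\pi=1+\EE_v\sum_{\text{caps}}\text{weight(cap)}\,\frac{\Omega(\text{forest}+\text{cap})}{\Omega(\text{forest})},
\end{equation}
where the caps have apex $v$ and avoid $F$.

\ite \emph{Lower bound.} Suppose that $d=v-s$, and let $r'$ be the number of trees to the left of $v$. By \eqref{eq:fill}, \eqref{eq:renewal} and (a), we have $1/\pi\lesssim\EE_v[r'(1+r'/\sqrt\ell)^4]\lesssim\sqrt d$.

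\ite \emph{Joints near $v$.} Let $1\leq D\leq d/2$. Under $\PP_v$, condition on the forest to the left of $v$, and count the joints in $(v,v+D]$. By the lower bound, their number has mean $\gtrsim\sqrt D$. Its second moment is $\lesssim D$, as one sees by conditioning on the last of these joints and applying (a). By the Paley--Zygmund inequality, it is at least $c\sqrt D$ with probability $\gtrsim1$. The same holds with left and right exchanged. Hence
\begin{equation}\label{eq:near}
\PP_v\big(\text{each of }[v-D,v)\text{ and }(v,v+D]\text{ contains at least }c\sqrt D\text{ joints}\big)\gtrsim1.
\end{equation}

\ite \emph{A weak upper bound.} We show that $\pi\lesssim1/\log(2d)$. Since $F$ may be concentrated around $v$, we use caps with other apexes. For a forest $\phi'$ in which $v$ is not a joint, let $I(\phi')$ be the set of vertices straddled by the lowest cell straddling $v$. Suppose that $\phi'$ is obtained by adding a cap to a forest $\phi$ in which $v$ is a joint. That lowest cell belongs to the cap, so the apex lies in $I(\phi')$. Moreover, $\phi'$ and the apex determine $\phi$. Consequently
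$$\frac1\pi\geq\EE_v\sum_{\text{caps}}\frac{\text{weight(cap)}}{|I(\phi')|}\,\frac{\Omega(\phi')}{\Omega(\phi)},$$
where the sum is now over all caps which avoid $F$ and whose top cell straddles $v$.

Let $h$ be a power of 2 between a large constant and a small multiple of $\sqrt d$. By \eqref{eq:near}, with probability $\gtrsim1$ there are $h$ trees on each side of $v$ which cover $O(h^2)$ vertices in all. Any cap on these $2h$ trees with span in $(h,3h/2]$ straddles $v$, and has $|I(\phi')|\lesssim h^2$. By Lemma~\ref{lem:caps}, those which avoid $F$ have total weight $\gtrsim h^2$. By \eqref{eq:fill}, each $h$ therefore contributes $\gtrsim1$ to the sum. Different values of $h$ use different spans, and the claim follows.

\ite \emph{Improving an upper bound.} Suppose that $\pi\leq\theta(d)$ for all admissible laws and all $v$, with $\theta$ non-increasing. Let $D=\lfloor d/2\rfloor$. For joints $u\in[v-D,v)$ and $w\in(v,v+D]$, let $a(u)$ and $b(w)$ be the numbers of trees separating them from $v$. Let $\Phi$ be the set of points $(a(u),b(w))$ with $uw\in F$, and let $Y$ be the cost of an independent walk $Z$. We claim that
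\begin{equation}\label{eq:cost}
\EE_vY\lesssim\sum_{2^j\leq d}\theta(2^j).
\end{equation}

A point $(a,b)\in\Phi$ contributes $G(a,b)=\sum_i\EE[\Delta_i(1+|Z_i-(a,b)|)^{-4}]$ to the expected cost. The function $G$ is symmetric, and \eqref{eq:renewal} gives $\sum_{a\geq1}aG(a,b)\lesssim b$ for $b\geq1$. Condition on $u$ and $w$ being joints, and suppose that $v-u\geq w-v$. Applying (a) on $[u,v]$ and then on $[v,w]$ bounds the conditional mean of $G(a(u),b(w))$ by a constant times $\sqrt{w-v}/(v-u)$.

Now consider the edges of $F$ whose ends lie on opposite sides of $v$, at distances in $[2^i,2^{i+1})$ and $[2^j,2^{j+1})$, both at most $D$, with $j\leq i$. In the sparse orientation, the expected number of their tails which are joints is $\lesssim2^{i/2}$, by the second moment bound above. Given that the tail is a joint, the head is one with probability at most $\theta(2^j)$. These edges therefore contribute $\lesssim\theta(2^j)2^{(j-i)/2}$, which proves \eqref{eq:cost}.

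Let $Y_0=C(1+\sum_{2^j\leq d}\theta(2^j))$ with $C$ large, and let $d$ be large. By \eqref{eq:near}, Markov's inequality and the law of large numbers, the following three events hold together with probability $\gtrsim1$: the event in \eqref{eq:near}; the bound $Y\leq Y_0$; and the first $c'\sqrt d$ points of $Z$ have coordinates at most $c\sqrt D$. The corresponding prefixes of $Z$ are then shapes which fit on the forest. They cost at most $Y_0$, and at most $Y_0$ of them end in $\Phi$. Lemma~\ref{lem:detour}, together with \eqref{eq:fill} and \eqref{eq:pi}, gives
$$1/\pi\gtrsim(c'\sqrt d-Y_0)\exp(-CY_0^5).$$

\ite \emph{Conclusion.} With $\theta(d)=C/\log(2d)$ we have $Y_0=O(\log\log d)$, whence $\pi\lesssim d^{-1/4}$. With $\theta(d)=Cd^{-1/4}$ we have $Y_0=O(1)$, whence $\pi\lesssim d^{-1/2}$. Theorem~\ref{thm:forest} is proved. \qed

\subsection{Positions of the joints}
Let $f(g,d)=g/(g+\sqrt d)^3$. Consider indices $0=a_0<a_1<\cdots<a_{q+1}=h$ and positions $s=v_0<v_1<\cdots<v_{q+1}=t$, with $q\leq4$. We set
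$$\varrho=\ell\prod_{j=0}^qf(a_{j+1}-a_j,\,v_{j+1}-v_j).$$

\begin{lemma}\label{lem:positions}
Condition an admissible law on $r=h$, with $h$ and $\ell$ as in Theorem~\ref{thm:forest}(b).
\begin{enumerate}
\item[(i)] $\PP(u_{a_j}=v_j\text{ for all }j)\lesssim_\eps\varrho$.
\item[(ii)] Let $\varrho'$ be the value of $\varrho$ when $(a_j,v_j)$ is omitted, and let $g=\min(a_j-a_{j-1},a_{j+1}-a_j)$. Then $\varrho\lesssim g^{-2}\varrho'$ and $\sum_{v_j}\varrho\lesssim\varrho'$. For $q=0$ one has $\varrho\leq1$.
\item[(iii)] For $s<v<t$ and $2\leq b\leq h-2$, the pair $vu_b$ is a chord with probability $\lesssim_\eps\min(b,h-b)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Before conditioning, the $v_j$ are all joints with probability $\asymp\sqrt\ell\prod(v_{j+1}-v_j)^{-1/2}$, by Theorem~\ref{thm:forest}(c). Apply part (a) to each interval, and divide by $\PP(r=h)\gtrsim_\eps\ell^{-1/2}$.

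(ii) We have $f(g,d)\leq\min(g^{-2},d^{-1})$ and $\sum_df(g,d)\lesssim1$. If $g_1+\sqrt{d_1}\leq g_2+\sqrt{d_2}$, then $f(g_2,d_2)\leq8f(g_1+g_2,d_1+d_2)$. Thus $\varrho\leq8(f_1+f_2)\varrho'$, where $f_1,f_2$ are the two factors involving $v_j$.

(iii) By symmetry, consider the case $v<u_b$. The cells above the chord $vu_b$ all end at $u_b$. Removing them makes $v$ a joint, with $b-1+m$ trees on its left for some $m\geq0$, and $h-b+1$ trees on its right. Before conditioning, this has probability
$$\lesssim\sqrt\ell\,f(b-1+m,v-s)\,f(h-b+1,t-v)\lesssim\ell^{-1/2}\min(b,h-b)^{-2}.$$
The removed cells form a sequence, and $\sum p_j\leq1/2$. Their total weight is therefore finite, even with the extra factor $(1+m)^4$ coming from \eqref{eq:fill}. It remains to divide by $\PP(r=h)$.
\end{proof}

\section{Enumeration of books}\label{sec:books}
In this section $k$ is any non-negative integer. A \emph{$k$-book} of length $\ell$ is a sequence of $k$ forests on $[0,\ell]$, called \emph{pages}, no two of which have a chord in common. Its \emph{size} is $\ell$ plus the number of inner vertices. Its weight is $x^{\text{size}}\tau^{-r_1-\cdots-r_k}$, where $r_i$ is the number of trees of the $i$th page. For fixed $\ell$ this is proportional to the product of the weights of the cells.

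Let $B_k(\ell)$ be the total weight, and let $N_\ell$ be the size of a book drawn proportionally to its weight. We have $\EE(x'/x)^{N_\ell}\leq C^\ell$ for fixed $x'\in(x,x_1)$, so that $\EE N_\ell^q\lesssim_q\ell^q$. Sizes will be measured with the test functions
$$\omega(y)=\omega_p(y)=\big(1+|y|/\sqrt{2n}\big)^{-p},\qquad p\in\{0,3/2,2\}.$$

\begin{prop}\label{prop:books}
There is $\Lambda_k=\Lambda_k(x)>0$ such that $B_k(\ell)\asymp\ell^{-k/2}\Lambda_k^\ell$. Moreover, the following hold uniformly in $y$ and for large $n$.
\begin{enumerate}
\item[(i)] If $\ell+\ell'\leq2n$, then $\EE\,\omega(N_{\ell+\ell'}-y)\asymp\EE\,\omega(N_\ell+N_{\ell'}-y)$, with $N_\ell$ and $N_{\ell'}$ independent.
\item[(ii)] If $p>1$, then $\sum_{\ell\leq n}\EE\,\omega(N_\ell-y)\lesssim\sqrt n$.
\item[(iii)] If $\eps$ is small and $n/2\leq y\leq n$, then $\sum_{\eps n\leq\ell\leq n}\EE\,\omega(N_\ell-y)\gtrsim\sqrt n$.
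\end{enumerate}
\end{prop}

\begin{proof}
Bias a random book by a function $\Omega$ which is tame in each page. Given the other pages, each page has an admissible law with $\kappa=2k$. Call a vertex a \emph{cut} if it is a joint of every page. Applying Theorem~\ref{thm:forest}(c) to the pages one after another, we see that a vertex at distance $d$ from the nearest end is a cut with probability $\asymp d^{-k/2}$. A book with a given cut is the same thing as a pair of books.

For $\Omega=1$, this says that $\ell^{k/2}B_k(\ell)$ is multiplicative up to bounded factors. Fekete's lemma then gives the first assertion. The probability of one or two given cuts has the same order for every $\Omega$, so we also get
\begin{equation}\label{eq:cut}
\EE\,\Omega\asymp\EE[\,\Omega\mid\text{one or two given vertices are cuts}\,].
\end{equation}
This contains (i).

Now take a book of length $2n$. Let $N'_\ell$ be $\ell$ plus the number of inner vertices of the cells lying over $[0,\ell]$. By \eqref{eq:cut}, $\EE\,\omega(N_\ell-y)\asymp\EE\,\omega(N'_\ell-y)$. Since $N'_\ell$ is strictly increasing in $\ell$, (ii) follows.

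For (iii), let $j=\lceil\sqrt n\rceil$ and consider the tame function
$$\Omega_\ell=\omega(N'_\ell-y)\Big(1+\frac{N'_{\ell+j}-N'_\ell}{\sqrt{2n}}\Big)^2.$$
Cutting at $\ell$ and $\ell+j$ gives $\EE\,\Omega_\ell\lesssim\EE\,\omega(N_\ell-y)$. Moreover $\Omega_\ell\geq1$ whenever $N'_\ell\leq y<N'_{\ell+j}$. Applying \eqref{eq:cut} to $1+N'_\ell/\sqrt{2n}$ shows that $\EE N'_\ell\lesssim\ell+\sqrt n$. So, for small $\eps$, we have $N'_{\lceil2\eps n\rceil}\leq n/2$ with probability at least $1/2$. On this event, $N'_\ell\leq y<N'_{\ell+j}$ holds for $j$ values of $\ell$ in $[\eps n,n]$.
\end{proof}

\section{From books to simplicial decompositions}\label{sec:gluing}
A \emph{gluing} consists of a finite graph $\Gamma$ and of finitely many compact connected surfaces with non-empty boundary, each boundary circle being attached along a non-trivial closed walk of $\Gamma$. We still call the edges of $\Gamma$ strands and the surfaces sheets. The valence $k_e$ is the number of times the walks traverse $e$; the value 2 is allowed here.

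For $\bl=(\ell_e)$, divide each strand $e$ into $\ell_e$ edges. Let $\mK(\bl)$ be the set of ways of triangulating the sheets, with these boundary edges, so that the union is a simplicial complex $K$. Triangulations are taken up to homeomorphisms fixing the boundaries, and $|K|$ is the number of vertices. Let $L_C$ be the length of a boundary circle $C$, let $L_\mS$ be the total boundary length of $\mS$, and put
$$\Psi(\bl)=\prod_\mS\Psi_\mS,\qquad\Psi_\mS=L_\mS^{-3\chi(\mS)/2}\prod_{C\subseteq\partial\mS}\Big(\frac{L_C}{L_\mS}\Big)^{1/2}.$$

\begin{thm}\label{thm:lengths}
For every gluing there is $\ell_0$ such that, if $\ell_0\leq\ell_e\leq n$ for all $e$, then
$$\sum_{K\in\mK(\bl)}x^{|K|}\,\omega(|K|-n)~\asymp~\Psi(\bl)\,\prod_e\Lambda_{k_e}^{\ell_e}\cdot\EE\,\omega\Big(\sum_eN^{(e)}-n\Big),$$
where the $N^{(e)}$ are the sizes of independent random $k_e$-books of lengths $\ell_e$.
\end{thm}

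Both bounds use the following set-up. On each strand, declare \emph{special} the first edge, the last edge and a middle edge. This leaves two \emph{segments} whose lengths differ by at most one. Distinct segments have no vertex in common. Removing the open special edges cuts the boundaries of the sheets into \emph{gaps}. A gap is either a single vertex or a copy of a segment; in the second case we call it a page. Let $\lambda_i$ be the number of vertices of the gap $i$.

Put a book on each segment, let $N$ be the total size, and multiply the weight by $\omega(N-n)$. By Proposition~\ref{prop:books}, the total weight is
\begin{equation}\label{eq:total}
\asymp\prod_i\lambda_i^{-1/2}\,\prod_e\Lambda_{k_e}^{\ell_e}\cdot\EE\,\omega\Big(\sum_eN^{(e)}-n\Big).
\end{equation}
We call the normalised measure the \emph{book law}. Under it, each page is admissible given all the others.

\subsection{The upper bound}\label{sec:upper}
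Let $K\in\mK(\bl)$. Cutting a sheet $\mS$ along all its chords produces \emph{pieces}, which are simplicial surfaces without chords. A chord is \emph{trivial} if it bounds a disc together with a subpath of one gap. These discs are nested or have disjoint interiors, so they define a forest on each page. The forests on a given segment form a book, because $K$ has no multiple edges.

Remove the forests. Each side of a remaining piece is either the base of a tree, called a \emph{tree side}, or a \emph{rung}, that is, a special edge or a non-trivial chord. The \emph{degree} of a piece is its number of rung sides. A disc piece has degree at least 2. The discs of degree 2 join the rungs into maximal chains, called \emph{ribbons}; a ribbon may be a single rung. Each of the two sides of a ribbon runs along one gap. The other pieces are \emph{junctions}.

Each end of a ribbon is at a junction or at a special edge. The \emph{scheme} records the topological types of the junctions and the way the ribbons are attached. If $\mS$ has $m$ special edges, then
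$$\chi(\mS)-m/2=\sum_{\text{junctions }P}\big(\chi(P)-\deg(P)/2\big),$$
and every term is at most $-1/2$. So there are finitely many schemes. The junctions are controlled by the next lemma, which is proved in Appendix~\ref{app:cells}.

\begin{lemma}\label{lem:chordless}
For every compact connected surface with boundary, there are $x'>x$ and $y>\tau$ such that its chordless simplicial triangulations have finite total weight, when inner vertices have weight $x'$ and boundary edges have weight $y$.
\end{lemma}

The \emph{scale} of a ribbon running along the gaps $i$ and $j$ is $\min(\lambda_i,\lambda_j)$.

\begin{lemma}\label{lem:ribbons}
The product of the square roots of the scales of the ribbons of $\mS$ is $\lesssim\Psi_\mS\prod_i\lambda_i$, where $i$ runs over the gaps of $\mS$.
\end{lemma}

\begin{proof}
Let $A$ be a set of at least two gaps. Let $b$ be the number of boundary circles containing none of them, and let $E$ be the number of ribbons with both sides in $A$. We claim that
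\begin{equation}\label{eq:euler}
E\leq2|A|-3\chi(\mS)-b.
\end{equation}
Cut $\mS$ along $E$ disjoint arcs, one across each of these ribbons. For a resulting region $Q$, let $d(Q)$ be its number of arc sides. Let $s(Q)$ and $o(Q)$ be the numbers of intervals and of circles of $\partial\mS\setminus\bigcup A$ that it contains. Since $\sum_Q\chi(Q)=\chi(\mS)+E$, the claim is equivalent to
$$\sum_Q\big(d(Q)+2s(Q)-3\chi(Q)-o(Q)\big)\geq0.$$
Every term is non-negative. If $Q$ is not a disc, then $d+2s\geq1$ and $\chi\leq\min(0,1-o)$. If $Q$ is a disc with $s\geq1$, then either $d\geq1$ or $s=|A|\geq2$. If $Q$ is a disc with $s=0$, then it contains no special edge. Its junctions then form a non-empty tree with all degrees at least 3, so that $d\geq3$.

Apply \eqref{eq:euler} to $A=\{i:\lambda_i\geq t\}$ and integrate against $dt/2t$ over $1\leq t\leq\max\lambda_i$. The range where $|A|=1$ contributes $O(1)$, because the two largest $\lambda_i$ differ by at most one. Exponentiating gives the lemma.
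\end{proof}

Given the schemes, $K$ is determined by its junctions with the positions of their rungs, its ribbons, and its books. Give each tree side the weight $\tau$; this cancels the powers of $\tau$ in the weights of the books. A cell of a ribbon then has its usual weight. So the total weight of the ribbons with $a$ and $b$ tree sides on their two sides is the expected number of visits to $(a,b)$ by a walk with random steps started at $0$.

Fix the junctions and the ribbons, with $j$ inner vertices in all. They prescribe the number $h_i$ of trees on each gap, and $\omega(|K|-n)\lesssim\omega(N-n)(1+j/\sqrt n)^2$. By Theorem~\ref{thm:forest}(a), applied to one page at a time, the book law gives the numbers $h_i$ a probability
$$\lesssim_q\prod_i\lambda_i^{-1/2}(1+h_i/\sqrt{\lambda_i})^{-q}.$$
Take $q$ large and sum over junctions and ribbons. Each junction contributes $O(1)$, by Lemma~\ref{lem:chordless}. By \eqref{eq:fill} and \eqref{eq:renewal}, a ribbon of scale $\lambda$ contributes
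$$\lesssim\sum_{a\geq0}(1+a/\sqrt\lambda)^{-4}(1+a/\sqrt n)^2\lesssim\sqrt\lambda.$$
Together with \eqref{eq:total} and Lemma~\ref{lem:ribbons}, this proves the upper bound.

\subsection{The lower bound}
We build a random triangulation on an optimal scheme, and show that it is simplicial with probability at least $1/2$.

\ite \emph{An optimal scheme.} On each sheet $\mS$ we construct a triangular map, with loops and multiple edges allowed, having one vertex on each page and no other vertex. Start with two consecutive pages $u,u'$ coming from a longest strand on $\partial\mS$, and fill the other boundary circles with discs. The resulting surface $\mS_0$ has a triangular map with vertices $u,u'$ and $4-3\chi(\mS_0)$ edges; if $\mS_0$ is a disc, we take a single edge.

Insert the other pages by decreasing length. If the boundary circle of the new page is already present, glue a triangle on the appropriate boundary edge. This creates two edges at the new vertex. Otherwise, double an edge $uu'$, draw a loop at $u$ in the resulting digon, open the new boundary circle inside this loop, and join the new vertex to $u$ by two edges. This creates three edges at the new vertex, and two edges with both ends in $\{u,u'\}$.

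Define the scale of an edge $ij$ as $\min(\lambda_i,\lambda_j)$. The product of the square roots of the scales is then $\asymp\Psi_\mS\prod\lambda_i$. Moreover, each page $i$ is incident with an edge of scale $\asymp\lambda_i$.

\ite \emph{The random triangulation.} We shall choose a small $\delta$, then a large integer $J$, and lastly $\ell_0$. Replace each edge of scale $\lambda$ by a ribbon of $m$ cells, where $m$ is uniform in $[\delta\sqrt\lambda,2\delta\sqrt\lambda]$ and the cells are given by independent random steps. Replace each triangle by a polygon with three rungs separated by runs of $J$ tree sides. For each boundary edge, add a polygon bounded by the end rung of its ribbon, two runs of $J$ tree sides, and the special edges separating the two pages. Fill the polygons of these last two kinds with fixed chordless triangulations in which each inner vertex is adjacent to at most two boundary vertices, these being consecutive.

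By the law of large numbers, there are constants $c,C$, independent of $\delta$ and $J$, such that the following holds with probability at least $1/2$. For every ribbon and every $t\leq m$, the first $t$ cells from either end have between $ct-C$ and $Ct+C$ tree sides on each side. We condition on this event.

The number $h_i$ of tree sides on each page is then in the range of Theorem~\ref{thm:forest}(b), with $\eps$ depending on $\delta$ but not on $J$. So the book law gives the numbers $h_i$ a probability $\gtrsim\prod\lambda_i^{-1/2}$. Condition on these numbers and attach the forests to the tree sides.

\ite \emph{Defects.} A \emph{slot} is a page together with the index of one of its joints. Its \emph{position} is the vertex of the segment at which this joint lies. The ends of the rungs are slots. For fixed ribbons, Lemma~\ref{lem:positions} applies to each page given all the others, so its bounds can be multiplied over pages. Distinct slots on one page have distinct positions.

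To the $t$th rung of a ribbon with $m$ cells, we associate $\eta=(J+\min(t,m-t))^{-2}$. The sum of $\eta$ over all rungs is $O(1/J)$. The index of an end of a rung is at distance $\gtrsim\eta^{-1/2}$ from both ends of its page, and from every slot of any other ribbon side on that page. There are three possible defects.

(1) \emph{Two slots of a rung, or of a ribbon cell, have the same position.} For each pair this has probability $O(\eta)$, by Lemma~\ref{lem:positions}(i,ii). The number of pairs in a cell has bounded expectation. The total is $O(1/J)$.

(2) \emph{A rung $\sigma_1\sigma_2$ duplicates an edge of a strand or a chord of a forest.} Special edges cannot be duplicated, because the slots are not at the ends of their pages. Condition on the pages containing neither slot. Their chords and the edges of the segments form a sparse graph. Sum over the position of the tail of the duplicated edge, and then over its boundedly many possible heads. Lemma~\ref{lem:positions}(i,ii) bounds the probability by $O(\eta)$.

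It remains to consider the chords of the page of $\sigma_2$, say. If $\sigma_1$ is on the same page, there is a joint between the two slots, so no chord of this page joins them. Otherwise, condition on all the other pages and use Lemma~\ref{lem:positions}(iii). The total is again $O(1/J)$.

(3) \emph{Defect (1) does not occur, and two distinct rungs $\sigma_1\sigma_2$ and $\sigma_1'\sigma_2'$ are such that $\sigma_j$ and $\sigma_j'$ have the same position for $j=1,2$.} Then the four slots are distinct. Indeed, $\sigma_1=\sigma_2'$ would give defect (1), while $\sigma_1=\sigma_1'$ would put $\sigma_2$ and $\sigma_2'$ on the same page and make the rungs equal. In particular $\sigma_j$ and $\sigma_j'$ are on different pages.

Use Lemma~\ref{lem:positions}(ii) to omit $\sigma_1$ and then $\sigma_2'$, and sum over the two remaining positions. The probability is $\lesssim(\eta+g^{-2})\eta'$. Here $g\geq1$ is the difference between the indices of $\sigma_1$ and $\sigma_2'$ if they lie on the same side of the same ribbon, and $g=\infty$ otherwise. For a fixed second rung, the sum of $g^{-2}$ over the first rung has bounded expectation, by \eqref{eq:renewal}. The total is $O(1/J)$.

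\ite \emph{Conclusion.} The constants above do not depend on $J$. So, for large $J$, there is no defect with probability at least $1/2$. The glued complex then has neither loops nor multiple edges. Two triangles with the same vertices would share all three edges, so their union would contain a whole sheet, which is impossible. Hence the complex belongs to $\mK(\bl)$. The decomposition of Section~\ref{sec:upper} recovers the forests and ribbons, up to boundedly many choices.

The defects do not depend on how the ribbon cells are filled. By \eqref{eq:fill}, replacing $\omega(N-n)$ by $\omega(|K|-n)$ therefore costs only a constant factor. Each ribbon of scale $\lambda$ has $\asymp\sqrt\lambda$ possible values of $m$. So the weight obtained is at least a constant times the product of \eqref{eq:total}, of $\prod\lambda_i^{-1/2}$ and of $\Psi(\bl)\prod\lambda_i$. This proves Theorem~\ref{thm:lengths}. \qed

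\section{Counting by number of vertices}\label{sec:vertices}
We now prove Theorem~\ref{thm:main}. The growth constants are defined by the following lemma, which Appendix~\ref{app:constants} deduces from Theorem~\ref{thm:lengths}.

\begin{lemma}\label{lem:gamma}
The functions $\Lambda_k$ are continuous and increasing on $(0,x_1)$, and $\Lambda_{k+1}\geq\Lambda_k/R>\Lambda_k$. For $k\geq3$ there is a unique $\rho_k\in(0,x_1)$ such that $\Lambda_k(\rho_k)=1$.
\end{lemma}

We set $\gamma_k=1/\rho_k$. These numbers exceed $1/x_1>20$ and increase to infinity. In this section $x=\rho_k$, so that $\Lambda_{k_e}=1$ for thick strands and $\Lambda_{k_e}<1$ for thin ones.

We turn $\mX$ into a gluing. The graph $\Gamma$ is the singular set, with a base vertex on each circular strand, together with a new isolated loop of valence 1 for each pinch. We may assume $\ell_0\geq20$. We give $K\in\mK(\bl)$ the \emph{mass} $x^{|K|}/\prod\ell_c$, the product being over the circular strands $c$ of $\mX$.

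Fix a small $\eps>0$. Let $\mL$ be the set of $\bl$ with $\ell_0\leq\ell_e\leq n$ for all $e$, and with $\ell_e\geq\eps n$ for some thick $e$. Let $\mL'\subseteq\mL$ be the subset in which all thin strands have length $\ell_0$. Write $H(n)=n^{\alpha(\mX)}(\log n)^{\beta(\mX)}$.

\begin{lemma}\label{lem:smooth}
For $p\in\{3/2,2\}$, the sum of $\mathrm{mass}(K)\,\omega_p(|K|-n)$ over all $K$ with lengths in $\mL$ is $\asymp\sqrt n\,H(n)$. The same holds for $\mL'$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:lengths}. For the upper bound, sum first over the length of a longest thick strand. Replacing this length by $n$ changes $\Psi(\bl)/\prod\ell_c$ by a bounded factor, and Proposition~\ref{prop:books}(ii) produces a factor $\sqrt n$. The sums over the thin lengths converge geometrically.

Group the remaining thick lengths according to $j_e=\lfloor\log_2\ell_e\rfloor$. For the longest strand put $j_e=m:=\lfloor\log_2n\rfloor$, and let $A_t=\{e:j_e\geq t\}$. By the definitions of $\Psi$ and $\xi$, the sum of $\Psi(\bl)/\prod\ell_c$ over one group is of order
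$$n^{-1}\prod_{t=1}^m2^{\xi(A_t)}.$$
The factor $n^{-1}$ appears because the longest length is no longer summed over.

We must sum this over the sequences $A_1\supseteq\cdots\supseteq A_m\neq\emptyset$. Such a sequence is a strict chain of sets together with multiplicities. After factoring out $n^{\max\xi}$, the sums over the multiplicities of non-maximising sets converge geometrically. The multiplicities of $j+1$ maximising sets can be chosen in $O(m^j)$ ways. This gives the upper bound.

For the lower bound, take a longest chain of maximising sets and a strand $e$ in its smallest member. Restrict the other thick lengths to $[\ell_0,\delta n]$. For small $\delta$, the books of the strands other than $e$ have total size at most $n/2$ with probability at least $1/2$. Proposition~\ref{prop:books}(iii) then applies to the sum over $\ell_e$. The restrictions only prescribe boundedly many of the first and last sets $A_t$. The others can be taken in the chosen chain in $\gtrsim m^{\beta(\mX)}$ ways.
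\end{proof}

\begin{lemma}\label{lem:exact}
The complexes with exactly $n$ vertices and with lengths in $\mL$ have total mass $\asymp H(n)$. The same holds for $\mL'$.
\end{lemma}

\begin{proof}
Let $K^\circ$ be obtained from $K$ by erasing simultaneously all inner vertices of degree 3, replacing the three triangles at each by a single one. Every sheet has more than six triangles, because $\ell_0\geq20$. Hence these vertices are non-adjacent, their links are distinct, and no such link bounds a triangle of $K$: otherwise at most six triangles would contain a whole sheet. So $K^\circ$ is simplicial, with the same lengths.

Given $K^\circ$, one obtains $K$ by inserting a vertex in each triangle of some set. The only condition is that this set contain a triangle at each inner vertex of degree 3 of $K^\circ$. Under the normalised mass, $|K|-|K^\circ|$ is thus a sum of $\asymp|K^\circ|$ independent variables. Each has one of two fixed laws, with supports $\{0,1\}$ and $\{1,2,3\}$.

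Let $M$ be the conditional mean of $|K|$. Then $n\lesssim|K^\circ|\leq n+|M-n|$. The inequalities of Hoeffding and Chebyshev give
$$\EE\,\omega_p(|K|-n)\asymp\omega_p(M-n).$$
Split the variables into two halves. By the local limit theorem, each half takes any value with probability $O(n^{-1/2})$. If $|K|=n$, one of the halves deviates from its mean by at least $|M-n|/2$. Hence
$$\PP(|K|=n)\lesssim n^{-1/2}\,\omega_2(M-n),$$
and the upper bound follows from Lemma~\ref{lem:smooth}.

If $|M-n|>C\sqrt n$, then $\omega_2(M-n)\lesssim C^{-1/2}\omega_{3/2}(M-n)$. Comparing the two values of $p$ in Lemma~\ref{lem:smooth}, we see that for large $C$ the classes with $|M-n|\leq C\sqrt n$ have mass $\gtrsim\sqrt n\,H(n)$. In these classes $\PP(|K|=n)\gtrsim n^{-1/2}$, by the local limit theorem.
\end{proof}

The condition that some thick strand be long is harmless. Choose $x'>x$ with $\Lambda_{k-1}(x')<1$, and take $\ell_0$ suitable for both $x$ and $x'$. By Theorem~\ref{thm:lengths} at $x'$ with $p=0$, the complexes with $n$ vertices, all lengths at least $\ell_0$ and all thick lengths below $\eps n$ have mass at most
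$$n^{O(1)}(x/x')^n\Lambda_k(x')^{O(\eps n)}.$$
This is exponentially small if $\eps$ is small enough.

It remains to compare the masses with $D_\mX(n)$. Take a labelled simplicial decomposition of $\mX$ and a base vertex on each circular strand. Detach each pinch from its node. In a triangle at the detached vertex, open a hole with $\ell_0$ sides by means of a fixed subdivision. Then subdivide the first edge of every strand $\ell_0$ times, together with the incident triangles. We obtain an element of some $\mK(\bl)$, with all lengths at least $\ell_0$ and with a fixed number of additional vertices. The operations can be reversed in boundedly many ways, and the labels restored in at most $n!$ ways. Since there were $\asymp\prod\ell_c$ choices of base vertices, $x^nD_\mX(n)\lesssim n!\,H(n)$.

Conversely, take a complex with lengths in $\mL'$. Close the hole of each pinch with a fixed triangulated disc whose centre is not adjacent to its boundary, and identify the centre with the corresponding node. This adds a fixed number of vertices and gives a simplicial decomposition of $\mX$, which we label arbitrarily. A labelled decomposition arises $O(\prod\ell_c)$ times, since only the base vertices and the identification of the strands and of their sides have been forgotten. Hence $x^nD_\mX(n)\gtrsim n!\,H(n)$, and Theorem~\ref{thm:main} is proved. \qed

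\appendix

\section{Generating functions of chordless triangulations}\label{app:cells}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Brown \cite{Brown} proved that a rooted $(m+3)$-gon has
$$\frac{2\,(2m+3)!\,(4i+2m+1)!}{(m+2)!\,m!\,i!\,(3i+2m+3)!}$$
simplicial triangulations with $i$ inner vertices. Let $B=1+xB^4$, so that $0<x<x_1$ corresponds to $1<B<17/16$. Lagrange's formula gives $[x^i]B^s=s\,(4i+s-1)!/(i!\,(3i+s)!)$. Comparing coefficients yields
\begin{equation}\label{eq:Tl}
T_\ell=\frac1\ell\binom{2\ell-2}{\ell-1}B^{2\ell-2}\Big(4-3B+\frac{6(B-1)}{\ell+1}\Big).
\end{equation}
Thus $\mu=4B^2$ and $x\mu^2=16(B-1)<1$. Summing \eqref{eq:Tl} gives the parametrisation
$$z=\frac{c(1-c)}{B^2},\qquad T=y(c):=\frac{c(1-Bc)}{B^2(1-c)},$$
in which $z=1/\mu$ corresponds to $c=1/2$.

The derivative $y'(c)$ is positive for $0\leq c<c_*:=1-\sqrt{1-1/B}$ and vanishes at $c_*>1/2$, whereas $z'(c_*)\neq0$. So $W=y-z$ is an analytic function of $y$ along $[0,y(c_*))$, and is singular at $y(c_*)=c_*^2/B$. By Pringsheim's theorem $R=c_*^2/B$, and $\tau=y(1/2)<R<1$. Finally $W'(\tau)=1$, because $z'(1/2)=0$.
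\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chordless}]
For the disc, the lemma follows from $R>\tau$ and the continuity of $R$. For another surface, take a triangulation with $m$ boundary edges. Cut along the inner edges not crossed by a spanning tree of the dual graph. Then repeatedly reglue any cut edge ending at an inner vertex which lies on no other cut edge. If $q$ cut edges remain, we obtain a triangulated polygon with $m+2q$ sides.

By Euler's relation, the cut edges contain $q+O(1)$ inner vertices and form $O(1)$ paths. The boundary of the polygon therefore splits into $O(1)$ runs, each either \emph{old} (made of boundary edges of the surface) or \emph{new} (one side of a path). The surface can be recovered in $(m+q)^{O(1)}$ ways. It suffices to show that these polygons have finite total weight when inner vertices, old sides and new sides have weights $x'$, $y$ and $\sqrt{x'}$. The polynomial factor is then absorbed by decreasing $x'$ and $y$ slightly.

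Declare special the first and last edges of each run, and decompose the polygon as at the start of Section~\ref{sec:upper}. There are finitely many schemes, and all junctions are discs. No chord joins two vertices of old runs. So the trees on old runs are single edges, and a ribbon with both sides on old runs has no cell. The trees on new runs have total weight $y'=T(\sqrt{x'})$. Thus the cells of any ribbon form a geometric series with ratio at most
$$\sum_{a+b\geq1}w_{a+b+1}\,y^a\,y'^{\,b},$$
where $T$ and $w_j$ are evaluated at $x'$. For $x'=x$ and $y=\tau$ we have $y'<\tau$, since $x\mu^2<1$. The ratio is then less than $W'(\tau)=1$, and the junctions have finite weight because $\tau<R$. These strict inequalities persist for slightly larger $x'$ and $y$.
\end{proof}

\section{The growth constants}\label{app:constants}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
Apply Theorem~\ref{thm:lengths} with $p=0$ to $k$ discs glued on a loop. It shows that $\Lambda_k/x$ is the growth rate of the total weight of the $k$-tuples of triangulations of an $\ell$-gon with pairwise disjoint sets of chords. Hence $\log(\Lambda_k/x)$ is a convex non-decreasing function of $\log x$, and $\Lambda_k\leq x\mu^k$. A chordless triangulation can be added to any tuple, so $\Lambda_{k+1}\geq\Lambda_k/R$. It only remains to show that $\Lambda_3>1$ near $x_1$.

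We decompose pairs of trees along their common chords; for triangulations without inner vertices this is done in \cite{CRW}. The series $U(z)=\sum T_\ell^2z^\ell$ satisfies $U=z+V(U)$, where $V$ counts the pairs of length at least 2 with no common chord. The radius of convergence of $V$ is $x/\Lambda_2$.

Since $T_\ell^2\asymp\ell^{-3}\mu^{2\ell}$, the series $U$ is singular at $\mu^{-2}$ and has a finite derivative there. If $V$ were analytic at $U(\mu^{-2})$, the identity $U'(1-V'(U))=1$ and the inverse function theorem would make $U$ analytic at $\mu^{-2}$. Hence $x/\Lambda_2\leq U(\mu^{-2})$.

By \eqref{eq:Tl}, we have $T_\ell\mu^{1-\ell}\leq\frac1\ell\binom{2\ell-2}{\ell-1}4^{1-\ell}$. For $\ell\geq2$, the numbers on the right are at most $1/4$ and sum to 1. So $U(\mu^{-2})\leq\frac54\mu^{-2}$, and
$$\Lambda_3\geq\frac{\Lambda_2}{R}\geq\frac{4x\mu^2}{5R}.$$
As $x\to x_1$, we have $x\mu^2\to1$ and $R\to\frac{16}{17}(1-17^{-1/2})^2<0.55$. The right-hand side therefore exceeds 1 near $x_1$.
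\end{proof}

\end{document}
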